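\documentclass[a4paper,12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Lf}{\mathcal L_{\rm fcv}}
\newcommand{\Lz}{\mathcal L_{\rm zcv}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Subsampling Approximation Theorem for Gibbs Posteriors with Non-smooth Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subsampling reduces the cost of a Metropolis--Hastings step but changes the distribution being sampled. Zhao and Tang bounded this change, in total variation and in the mean, for Gibbs posteriors with non-smooth losses and a truncated subgradient control variate. We give a short, self-contained proof of their theorem. The minibatch is treated at each parameter value separately, by two applications of Jensen's inequality, and the full sample by one symmetrization argument. No concentration bound uniform in the parameter is needed for the minibatch, and the parameter space is not divided into near and far regions. The proof also removes one smoothness assumption and one error term, and it identifies a relation that the constants in the theorem must satisfy.
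\end{abstract}

\section{Introduction}

A Gibbs posterior updates a prior $\pi$ through a loss $\ell$ instead of a likelihood \citep{BHW}. For i.i.d.\ observations $X_1,\dots,X_n$, its density is proportional to $\pi(\theta)\exp\{-\sum_i\ell(X_i,\theta)\}$. One evaluation of this density reads the entire dataset, which makes Metropolis--Hastings (MH) sampling slow when $n$ is large.

A subsampling MH chain estimates the sum from $m$ observations and keeps the minibatch as part of its state. Its stationary law then differs from the posterior. A control variate built from an expansion of the loss can make the difference small. For the check and hinge losses, however, only a subgradient is available, and the remainder of the expansion is of higher order only on average. \citet{ZT} proved that a subgradient control variate nevertheless gives a consistent approximation with $m$ much smaller than $n$. This paper gives a simpler proof of that result, their Theorem~2.

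\subsection{Related Work and Our Contribution}

The sampler is of pseudo-marginal type \citep{AR}. \citet{WWW} express its stationary marginal as a tempered posterior times a bias factor, and \citet{QKVT} bound the posterior error of Taylor control variates for smooth models. Comparing posteriors through pointwise moments of an estimated loss is also an established method. \citet{LST} use it for random log-likelihoods, \citet{FKJD} for simulated losses, and \citet{LLN} for losses whose error has an analytic cumulant generating function. These results do not treat the truncated subgradient estimator considered here.

The closest work is \citet{ZT}, whose proof is the only one we know. It rests on twelve uniform inequalities for the sample and the minibatch, obtained from entropy integrals, Talagrand's inequality, local Rademacher complexities and peeling. It then splits the parameter space into three regions and the minibatches into typical and exceptional ones, with separate arguments for the truncation and for the exceptional minibatches. We keep three of its ideas. The empirical remainder is compared with the population remainder. Averaging over the minibatch cancels the first-order fluctuation. The posterior mean is located by a Gaussian comparison, in the tradition of \citet{CH}.

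Our contribution is to replace the whole minibatch analysis by one scalar inequality, Lemma~\ref{lem:jensen}. It follows from the fact that
\[
y\longmapsto \rho^{-2}e^{-\rho y}-e^{-\max(y,0)}
\]
is convex for every $\rho\in(0,1]$. Letting $\rho$ depend on $\theta$ gives one bound valid on the entire parameter space. Bounding one Jensen gap by another in this way is a classical device; see \citet{DI}. For the full sample we need a single concentration lemma, which we prove by the double-sample method of \citet{VC}, in a variance-sensitive form close to that of \citet{MP}. Beyond textbook facts, the only results we quote are two inequalities of \citet{Hoe}, stated where they are used.

\subsection{Notation}

The sample size $n$ and minibatch size $m$ satisfy $2\le m\le n$. We write $Pf$ and $P_nf$ for the integrals of $f$ under the data distribution and the empirical distribution. The symbol $\E$ denotes expectation over the minibatch given the data. The norm $\|\cdot\|$ is Euclidean, $B(x,\delta)$ is a closed ball, and $y_\pm=\max(\pm y,0)$. The letters $c,C$ denote positive constants that may change between occurrences and depend only on the model, meaning the objects in Assumptions A.1--B.2 below. The constant implied by $\lesssim$ may also depend on the constants fixed in the statement at hand, but never on $m,n,\alpha$, the data or the reference point. Events involving suprema over the parameter space are taken to be measurable.

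\subsection{Organization}

Section~\ref{sec:setup} defines the stationary distribution and outlines the argument. Section~\ref{sec:main} gives the assumptions and the results. Appendix~\ref{app:main} derives the results from three lemmas, which are proved in Appendix~\ref{app:lemmas}.

\section{Problem Setup and Overview of the Main Results}\label{sec:setup}

\subsection{The Stationary Distribution of Subsampling MH}

Let $X_1,\dots,X_n$ be i.i.d.\ from $P$, and let $\Theta\subset\mathbb R^d$. Put $R(\theta)=P\ell(\cdot,\theta)$ and $R_n(\theta)=P_n\ell(\cdot,\theta)$, and let $\wh\theta$ minimize $R_n$ over $\Theta$. For a risk-scaling factor $\alpha>0$, the target is
\[
\pi_\alpha(\theta)\propto\pi(\theta)e^{-\alpha R_n(\theta)} .
\]
The minibatch $\wt X_1,\dots,\wt X_m$ is drawn from the data with replacement. A subsampling chain that uses a minibatch surrogate $\mathcal L$ in place of $R_n$ has stationary marginal
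\[
\wt\pi_{\mathcal L,\alpha}(\theta)\propto\pi(\theta)\,\E e^{-\alpha\mathcal L(\theta)} .
\]
Nothing else about the chain will be needed.

Let $g(x,\cdot)$ be a subgradient of $\ell(x,\cdot)$, and define
\[
r_{\theta,\theta'}(x)=\ell(x,\theta)-\ell(x,\theta')-g(x,\theta')\cdot(\theta-\theta'),
\qquad G(\theta')=P_ng(\cdot,\theta').
\]
Given a reference point $\theta^\dagger\in\Theta$, which may depend on the data, the first-order surrogate is
\[
\Lf(\theta)=\Big(\frac1m\sum_{j=1}^m r_{\theta,\theta^\dagger}(\wt X_j)\Big)_++G(\theta^\dagger)\cdot(\theta-\theta^\dagger).
\]

\subsection{Summary of Main Results}

Let $\beta_1$ and $\beta_2$ be the averaged and pointwise smoothness exponents of $g$, defined in Section~\ref{sec:main}. Under the scaling conditions \eqref{eq:scaling} below, Theorem~2 of \citet{ZT} asserts that, with probability at least $1-n^{-2}$,
\begin{equation}\label{eq:ZT1}
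\|\wt\pi_{\Lf,\alpha}-\pi_\alpha\|_{\rm TV}\lesssim
\Delta:=\alpha^{1-\beta_1}\frac{(\log m)^{\beta_1+2}}{m}+\alpha^{1-\beta_2}\frac{(\log m)^{\beta_2+3}}{m^2},
\end{equation}
and, if also $\alpha\gtrsim(\log n)^{3/2}$,
\begin{equation}\label{eq:ZT2}
\Big\|\int\theta\,\wt\pi_{\Lf,\alpha}(\theta)\dd\theta-\wh\theta\Big\|\lesssim
\frac{\Delta}{\sqrt\alpha}+\frac{(\log n)^{3/2}}{\alpha}+\frac{(\log n)^{(\beta_1+2)/2}}{\sqrt n\,\alpha^{\beta_1/2}} .
\end{equation}
We prove both bounds, with fewer logarithms and without the second term of $\Delta$.

The argument is as follows. Fix $\theta$ and let $s\approx\sqrt\alpha\|\theta-\theta^\dagger\|$. The random part of $\alpha\Lf(\theta)$ is $Y_+$, where $Y$ is a sum of $m$ independent terms with mean $\mu$ of order $s^2$. The linear part is $O(s)$. It therefore suffices to show that $\E e^{-Y_+}-e^{-\mu}$ is small and decays in $s$ at a large enough exponential rate. The convexity above bounds this difference from above by $\operatorname{Var}(Y)\,e^{-\rho\mu+\rho^2\operatorname{Var}(Y)}$, and taking $\rho$ of order $1/s$ gives the decay. The bound from below is Jensen's inequality for the exponential.

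\section{Control Variates and Posterior Approximation}\label{sec:main}

\subsection{First-Order Control Variates}

The assumptions and their labels are those of \citet{ZT}. The constants $a,b,l,L,L_1,L_2$ are positive.

\medskip\noindent\textbf{Assumption A.1 (Risk).} \emph{$R$ is twice continuously differentiable with bounded derivatives and has a minimizer $\theta^*$ in the interior of $\Theta$. With $H=\nabla^2R(\theta^*)$, we have $H\succcurlyeq aI_d$, and $\|\nabla^2R(\theta)-H\|_{\rm F}\le L\|\theta-\theta^*\|$ near $\theta^*$. On $\Theta$, $R(\theta)-R(\theta^*)\ge b\|\theta-\theta^*\|^2$.}

\medskip\noindent\textbf{Assumption A.2 (Prior).} \emph{$\Theta$ is compact, $\pi(\theta^*)\ge l$, and $|\pi(\theta)-\pi(\theta^*)|\le L\|\theta-\theta^*\|$ on $\Theta$.}

\medskip\noindent\textbf{Assumption B.1 (Loss).} \emph{Each $\ell(x,\cdot)$ is $L$-Lipschitz on $\Theta$.}

\medskip\noindent\textbf{Assumption B.2 (Subgradient).} \emph{(1) $Pg(\cdot,\theta)=\nabla R(\theta)$ and $\|g\|\le L$. (2) For some $\beta_1\in(0,1]$ and all $\theta,\theta'\in\Theta$,
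\[
P\|g(\cdot,\theta)-g(\cdot,\theta')\|^2\le L\|\theta-\theta'\|^{2\beta_1},\qquad
Pr_{\theta,\theta'}^2\le L\|\theta-\theta'\|^{2+2\beta_1}.
\]
(3) For any $k$ points $x_1,\dots,x_k$ and any $\epsilon>0$, at most $\max\{1,L_1(k/\epsilon)^{L_2}\}$ balls of radius $\epsilon$ cover $\Theta$ in the pseudometric $\big(k^{-1}\sum_i\|g(x_i,\theta)-g(x_i,\theta')\|^2\big)^{1/2}$.}

\medskip\noindent\textbf{Assumption B.3 (Pointwise smoothness).} \emph{For some $\beta_2\in[0,\beta_1]$ and all $x,\theta,\theta'$, we have $\|g(x,\theta)-g(x,\theta')\|\le L\|\theta-\theta'\|^{\beta_2}$ and $|r_{\theta,\theta'}(x)|\le L\|\theta-\theta'\|^{1+\beta_2}$.}

\medskip
Assumption B.3 is listed only so that the original statement can be reproduced; no proof below uses it. Write $\beta=\beta_1$ and
\[
\lambda=\frac{\log n}{n},\qquad v=\alpha^{1-\beta}+\alpha\lambda,\qquad
\omega=\sqrt{\lambda v},\qquad \varepsilon=\frac vm+\omega^2 .
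\]

\begin{theorem}\label{th:main}
Under Assumptions A.1, A.2, B.1 and B.2, there are a constant $C_*$, depending only on the model, and for each $n$ a set $\mathcal B$ of samples of probability at least $1-n^{-2}$, with the following property. For every $\kappa>0$ there is an $\alpha_0$ such that, if the data lie in $\mathcal B$ and
\[
\alpha_0\le\alpha\le n,\qquad m\ge C_*\kappa\max(\alpha^{1/2},\alpha^{1-\beta}),\qquad
\|\theta^\dagger-\wh\theta\|\le\kappa/\sqrt\alpha,
\]
then
\[
\|\wt\pi_{\Lf,\alpha}-\pi_\alpha\|_{\rm TV}\lesssim\varepsilon,\qquad
\Big\|\int\theta\,\wt\pi_{\Lf,\alpha}(\theta)\dd\theta-\wh\theta\Big\|\lesssim\frac{\varepsilon+\omega}{\sqrt\alpha}+\frac1\alpha .
\]
\end{theorem}

\begin{corollary}[Theorem 2 of \citealp{ZT}]\label{co:ZT}
Let Assumptions A.1--A.2 and B.1--B.3 hold. Fix positive constants $\gamma,C_5,C_6,C_7,C_8$ with $C_5\ge C_*C_8$, and suppose that
\begin{equation}\label{eq:scaling}
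\begin{gathered}
m\ge C_5\max(n^\gamma,\alpha^{1/2}),\qquad C_6\log m\le\alpha\le n,\\
C_7\max\big(\alpha^{1-\beta_1},\alpha^{(1-\beta_2)/2}\big)\le\frac m{(\log m)^3},\qquad C_{m,n}\le\frac{C_8}{\sqrt\alpha}.
\end{gathered}
\end{equation}
For all data in $\mathcal B$ with $\|\theta^\dagger-\wh\theta\|\le C_{m,n}$,
\begin{align*}
\|\wt\pi_{\Lf,\alpha}-\pi_\alpha\|_{\rm TV}&\lesssim\alpha^{1-\beta_1}\frac{(\log m)^2}m,\\
\Big\|\int\theta\,\wt\pi_{\Lf,\alpha}(\theta)\dd\theta-\wh\theta\Big\|&\lesssim
\alpha^{\frac12-\beta_1}\frac{(\log m)^2}m+\frac{\log n}\alpha+\frac{(\log n)^{1/2}}{\sqrt n\,\alpha^{\beta_1/2}} .
\end{align*}
In particular, \eqref{eq:ZT1} and \eqref{eq:ZT2} hold. If $\beta_2=0$ or $\beta_1\le\frac12$, the constant $C_5$ may be arbitrary.
\end{corollary}

\begin{remark}[The constants]\rm
The original statement does not say how $C_5$ and $C_8$ are related. Its proof needs $C_5$ to be large relative to $C_8$ in the last bound for exceptional minibatches, and Theorem~4 of the same paper imposes such a relation explicitly. The following example shows that $C_5\ge C_*C_8$ is necessary in general, up to the value of $C_*$.

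Take a uniform prior on $\Theta=[-1,1]$, observations $X_i\sim{\rm Bernoulli}(\frac12)$, and $\ell(x,\theta)=x\theta^2$. All assumptions hold with $\beta_1=\beta_2=1$. Let $\alpha=n$, $m=\lceil C_5\sqrt n\rceil$ and $\theta^\dagger=C_{m,n}=C_8/\sqrt n$, so that \eqref{eq:scaling} holds for large $n$ with $\gamma=\frac12$. With probability tending to one the sample mean $\bar X$ lies in $[\frac13,\frac23]$. Then $\wh\theta=0$, and the minibatch consists of zeros with probability at least $3^{-m}$. Hence $\wt\pi_{\Lf,n}(\theta)$ is proportional to $e^{-2C_8\sqrt n\bar X\theta}$ times a factor in $[3^{-m},1]$. Its values on $[-1,-\frac12]$ exceed its values on $[-\frac14,1]$ by a factor of at least $3^{-m}e^{C_8\sqrt n/6}$. If $C_8\ge7C_5$, this factor diverges. Since $\pi_n$ concentrates at $0$, the total variation distance then tends to one.
\end{remark}

\begin{remark}[Logarithms]\rm
If $\beta_1<1$ and $m\le n/\log n$, then $\varepsilon\lesssim\alpha^{1-\beta_1}/m$, so the total variation bound has no logarithmic factor.
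\end{remark}

\subsection{Zero-Order Control Variates}

The same full-sample estimates also handle $\Lz(\theta)=m^{-1}\sum_j[\ell(\wt X_j,\theta)-\ell(\wt X_j,\theta^\dagger)]$. The next result is Theorem~1 of \citet{ZT} with fewer logarithms. It is not needed for Theorem~\ref{th:main}.

\begin{theorem}\label{th:zero}
Let Assumptions A.1, A.2, B.1 and B.2 hold. Suppose that $C_1\log m\le\alpha\le C_2m/(\log m)^2$ and $C_{m,n}\le C_3\sqrt{m/(\alpha^2\log m)}$ for fixed positive $C_1,C_2,C_3$. For all data in $\mathcal B$ with $\|\theta^\dagger-\wh\theta\|\le C_{m,n}$, the two bounds of Theorem~\ref{th:main} hold for $\Lz$, with $\varepsilon$ replaced by $\varepsilon_0=(\alpha+\alpha^2C_{m,n}^2)/m$.
\end{theorem}

\section{Conclusion}

The stationary density at $\theta$ depends on the minibatch only through one sum of independent variables. Its mean, its variance and a bound on its terms suffice to control the approximation error, including the effects of truncation and of the tails. Uniformity in $\theta$ is needed only for the full sample. We have not addressed the mixing-time results of \citet{ZT}, which concern the joint law of the parameter and the minibatch.

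\appendix

\section{Proof of Main Results}\label{app:main}

\subsection{Auxiliary Lemmas}

Let $1\le\alpha\le n$. Then $\lambda\le\alpha^{-1/2}$ and $\max(1,\alpha\lambda)\le v\le2\alpha$, so
\begin{equation}\label{eq:omega}
\max(\sqrt\lambda,\sqrt\alpha\,\lambda)\le\omega\le\sqrt{2\alpha\lambda},\qquad
\omega^2\le\frac{\log n}{n^\beta}+\frac{(\log n)^2}n .
\end{equation}
In particular, large $\alpha$ forces $n$ to be large and $\omega$ to be small. For a pair $\theta,\theta'\in\Theta$ we abbreviate
\[
r=r_{\theta,\theta'},\quad u=\theta-\theta',\quad t=\|u\|,\quad
\sigma^2=t^{2\beta}+\lambda,\quad s=\sqrt\alpha\,t+\omega .
\]
The definitions and \eqref{eq:omega} give
\begin{gather}
R_n(\theta)-R_n(\theta')=G(\theta')\cdot u+P_nr,\label{eq:expand}\\
|r|\le2Lt,\qquad \sqrt\alpha\,(t+\lambda)\le s,\qquad \alpha\sigma^2\le v(1+s^2).\label{eq:scales}
\end{gather}

The first two lemmas concern the full sample, and the third will be applied to the minibatch.

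\begin{lemma}\label{lem:conc}
There is a set $\mathcal B$ of samples, of probability at least $1-n^{-2}$, on which $\|G(\theta^*)\|\le C\sqrt\lambda$ and, for all $\theta,\theta'\in\Theta$,
\[
|(P_n-P)r|\le C\sqrt\lambda\,\sigma(t+\lambda),\qquad P_nr^2\le C\sigma^2(t+\lambda)^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:geom}
There are a ball $U\subset\Theta$ centered at $\theta^*$ and a constant $c_0>0$ such that, for $\alpha$ large, data in $\mathcal B$, $\theta'\in U$ and $\theta\in\Theta$:
\begin{enumerate}
\item[\rm(a)] $c_0s^2-C\omega^2\le\alpha P_nr\le Cs^2$;
\item[\rm(b)] $|\alpha P_nr-\frac\alpha2u^\top Hu|\le C\omega(s+s^2)+Cs^2(t+\|\theta'-\theta^*\|)$;
\item[\rm(c)] $\|\wh\theta-\theta^*\|\le C\sqrt\lambda$ and $\sqrt\alpha\,\|G(\theta')\|\le C(\sqrt\alpha\,\|\theta'-\wh\theta\|+\omega)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:jensen}
Let $Y=\sum_jY_j$ be a finite sum of independent variables, with mean $\mu$ and variance $V$. If $0<\rho\le1$ and $\rho|Y_j|\le\frac12$ for all $j$, then for every $z>0$,
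\[
\exp\Big(-\mu-\frac V{4z}-(z-\mu)_+\Big)\le\E e^{-Y_+}\le e^{-\mu}+Ve^{-\rho\mu+\rho^2V}.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{th:main}}

\subsubsection{Proof of the Total Variation Bound}

Fix $\theta\in\Theta$ and take $\theta'=\theta^\dagger$. For $\alpha_0$ large we have $\omega\le\min(1,\kappa)$. Lemma~\ref{lem:geom}(c) then shows that $\theta^\dagger\in U$ and
\[
\alpha|G(\theta^\dagger)\cdot u|\le M\kappa s,
\]
where $M$ depends only on the model. Let $Y_j=\alpha r(\wt X_j)/m$ and $Y=\sum_jY_j$, so that $\mu=\alpha P_nr$. By \eqref{eq:expand}, the densities $\pi_\alpha$ and $\wt\pi_{\Lf,\alpha}$ are proportional to
\[
q(\theta)=\pi(\theta)e^{-\alpha G(\theta^\dagger)\cdot u}\,e^{-\mu}
\qquad\text{and}\qquad
\wt q(\theta)=\pi(\theta)e^{-\alpha G(\theta^\dagger)\cdot u}\,\E e^{-Y_+}.
\]
The prior is bounded, so Lemma~\ref{lem:geom}(a) gives $q\le Ce^{M\kappa s-c_0s^2}\lesssim e^{-\kappa s}$. By \eqref{eq:scales} and Lemma~\ref{lem:conc},
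\begin{equation}\label{eq:moments}
|Y_j|\le\frac{2L\sqrt\alpha\,s}m,\qquad
V\le Cs^2\,\frac{\alpha\sigma^2}m\le C\varepsilon s^2(1+s^2).
\end{equation}

\paragraph{1. Choice of $\rho$.}
Put $\beta'=\min(\beta,\frac12)$, so that the hypothesis on $m$ reads $m\ge C_*\kappa\alpha^{1-\beta'}$. Since $t$ is bounded and $\alpha\lambda\le\sqrt\alpha$,
\[
\alpha\sigma^2\le C\alpha t^{2\beta'}+\sqrt\alpha\le C\alpha^{1-\beta'}(1+s).
\]
Let $K=(M+2)/c_0$ and $\rho=\min(1,K\kappa/s)$. Then $\rho s\le K\kappa$, and \eqref{eq:moments} gives
\[
\rho|Y_j|\le\frac{2LK}{C_*}\le\frac12,\qquad
\rho^2V\le\frac{CK^2}{C_*}\,\kappa(1+s)\le\kappa(1+s),
\]
provided $C_*$ is large. This choice of $C_*$ depends only on the model. Also, by Lemma~\ref{lem:geom}(a),
\[
\rho\mu\ge c_0\min(s^2,K\kappa s)-C\ge(M+2)\kappa s-c_0K^2\kappa^2-C .
\]

\paragraph{2. Pointwise comparison.}
The upper bound of Lemma~\ref{lem:jensen} now yields
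\[
\wt q-q\lesssim V\,e^{M\kappa s-(M+2)\kappa s+\kappa s}\lesssim\varepsilon s^2(1+s^2)e^{-\kappa s}.
\]
For the lower bound take $z=c_0s^2$. Then $V/(4z)\le C\varepsilon(1+s^2)$ by \eqref{eq:moments}, and $(z-\mu)_+\le C\omega^2\le C\varepsilon$ by Lemma~\ref{lem:geom}(a). Hence
\begin{equation}\label{eq:lower}
\wt q\ge q\,e^{-C\varepsilon(1+s^2)}\ge q-C\varepsilon(1+s^2)q .
\end{equation}
Together these bounds give $|\wt q-q|\lesssim\varepsilon e^{-\kappa s/2}$ on all of $\Theta$.

\paragraph{3. Normalization.}
Let $Z=\int q$ and $\wt Z=\int\wt q$. Since $s\ge\sqrt\alpha\,t$, step 2 gives $|Z-\wt Z|\lesssim\varepsilon\alpha^{-d/2}$. For $\alpha_0$ large, the ball $t\le\alpha^{-1/2}$ lies in $\Theta$, and on it $s\le2$ and $\pi\ge l/2$. So $q\gtrsim1$ there, by Lemma~\ref{lem:geom}(a). As $v\le2\alpha^{1-\beta'}$, we have $\varepsilon\lesssim1$, and the first inequality in \eqref{eq:lower} gives $\wt q\gtrsim1$ there too. Thus $Z,\wt Z\gtrsim\alpha^{-d/2}$, and
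\begin{equation}\label{eq:density}
|\wt\pi_{\Lf,\alpha}-\pi_\alpha|\le\frac{|\wt q-q|}{\wt Z}+\frac{q\,|Z-\wt Z|}{Z\wt Z}
\lesssim\varepsilon\,\alpha^{d/2}e^{-\kappa\sqrt\alpha\|\theta-\theta^\dagger\|/2}.
\end{equation}
Integrating proves the total variation bound.

\subsubsection{Proof of the Mean Deviation}

Integrating \eqref{eq:density} against $\|\theta-\theta^\dagger\|$ shows that the means of the two distributions differ by $\lesssim\varepsilon/\sqrt\alpha$. It remains to prove that
\begin{equation}\label{eq:mean}
\Big\|\int\theta\,\pi_\alpha(\theta)\dd\theta-\wh\theta\Big\|\le\frac{C\eta}{\sqrt\alpha},
\qquad\text{where }\eta=\omega+\alpha^{-1/2}.
\end{equation}
Now take $\theta'=\wh\theta$, and let $F=\alpha(R_n(\theta)-R_n(\wh\theta))$ and $F_0=\frac\alpha2u^\top Hu$. Lemma~\ref{lem:geom}(c) and \eqref{eq:omega} give
\[
\alpha|G(\wh\theta)\cdot u|\le C\omega s,\qquad
\|\theta-\theta^*\|\le t+\|\wh\theta-\theta^*\|\le C\eta(1+s).
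\]
By \eqref{eq:expand} and Lemma~\ref{lem:geom}(a,b), it follows that on $\Theta$
\[
cs^2-C\le F,F_0\le Cs^2,\qquad |F-F_0|\le C\eta(1+s)^3 .
\]
The bounds on $F_0$ hold on all of $\mathbb R^d$. Extend $\pi$ and $p=\pi e^{-F}$ by zero outside $\Theta$. Because $\theta^*$ is an interior point, $|\pi(\theta)-\pi(\theta^*)|\le C\|\theta-\theta^*\|$ on $\mathbb R^d$. With $p_0=\pi(\theta^*)e^{-F_0}$, we therefore have everywhere
\[
|p-p_0|\le\pi|e^{-F}-e^{-F_0}|+|\pi-\pi(\theta^*)|e^{-F_0}\le C\eta(1+s)^3e^{-cs^2},
\]
where the first term is zero outside $\Theta$. By symmetry $\int u\,p_0=0$, so $\|\int u\,p\|\le C\eta\,\alpha^{-(d+1)/2}$. The ball $t\le\alpha^{-1/2}$ gives $\int p\ge c\alpha^{-d/2}$. Dividing proves \eqref{eq:mean}. \qed

\subsection{Proof of Corollary~\ref{co:ZT}}

Let $m_0$ be a large constant. If $m<m_0$, then \eqref{eq:scaling} bounds $n$ and keeps $\alpha$ in a compact subset of $(0,\infty)$. The right sides are then bounded below and the left sides bounded above, so there is nothing to prove.

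If $m\ge m_0$, then \eqref{eq:scaling} gives $\alpha\ge\alpha_0$ and $m\ge C_*C_8\alpha^{1-\beta}$. It also gives $m\ge C_*C_8\sqrt\alpha$: use $C_5\ge C_*C_8$, or the condition involving $C_7$ when $\beta_2=0$ or $\beta_1\le\frac12$. So Theorem~\ref{th:main} applies with $\kappa=C_8$. Finally, $\log n\lesssim\log m$ and $m,\alpha\le n$ give
\[
\varepsilon\le(\alpha^{1-\beta}+\log n)\,\frac{1+\log n}m\lesssim\alpha^{1-\beta}\frac{(\log m)^2}m,
\qquad
\frac\omega{\sqrt\alpha}\le\frac{\sqrt\lambda}{\alpha^{\beta/2}}+\frac{\log n}\alpha .\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{th:zero}}

For bounded $m$ the claims are again trivial. For large $m$, the factor $\alpha$ is large, $\alpha\le n$, and $\varepsilon_0$ is small. With $p$ and $s$ as in the proof of \eqref{eq:mean}, we have $\wt\pi_{\Lz,\alpha}\propto pw$, where $w=\E e^{-\alpha(\Lz-\E\Lz)}\ge1$. Hoeffding's lemma says that $\E e^{W-\E W}\le e^{h^2/2}$ whenever $|W|\le h$. Applying it to each of the $m$ terms,
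\[
\log w\le\frac{L^2\alpha^2\|\theta-\theta^\dagger\|^2}{2m}\le L^2\varepsilon_0(1+s^2).
\]
Since $p\le Ce^{-cs^2}$ and $\varepsilon_0$ is small, $0\le pw-p\le C\varepsilon_0e^{-cs^2/2}$. Normalize as in \eqref{eq:density}, integrate against $1$ and $\|\theta-\wh\theta\|$, and use \eqref{eq:mean}. \qed

\section{Proof of Technical Lemmas}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:conc}}

The functions $f_{\theta,\theta'}=r/(t+\lambda)$ satisfy $|f_{\theta,\theta'}|\le2L$ and $Pf_{\theta,\theta'}^2\le Lt^{2\beta}$. Let $\mathcal F$ consist of these functions, their squares, and the coordinates of $g(\cdot,\theta^*)$.

\paragraph{1. A finite net.}
Fix $2n$ points $x_i$. Intersect a cover from B.2(3) of radius $n^{-3}$ with a Euclidean grid of mesh $n^{-2}$. This divides $\Theta$ into at most $n^C$ cells, on each of which $\theta$ and every $g(x_i,\theta)$ vary by at most $Cn^{-2}$. On a product of two cells, $t$ and $r(x_i)$ vary by at most $Cn^{-2}$. Hence $f_{\theta,\theta'}(x_i)$ and its square vary by at most $Cn^{-2}/\lambda\le C/n$. So $\mathcal F$ has a subset of size at most $n^C$ that approximates every member to within $C/n$ at all $2n$ points.

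\paragraph{2. Symmetrization.}
Let $P_n'$ be the empirical distribution of an independent second sample $X_1',\dots,X_n'$. We claim that, with probability at least $1-1/(4n^2)$,
\begin{equation}\label{eq:ghost}
|(P_n-P_n')f|\le C\sqrt{\lambda(P_n+P_n')f^2}+C\lambda\qquad\text{for all }f\in\mathcal F.
\end{equation}
Swap $X_i$ with $X_i'$ according to independent uniform signs $\xi_i$. This changes neither the joint law, nor the net, nor $P_n+P_n'$. It turns $(P_n-P_n')f$ into $\sum_i\xi_ia_i$, where $a_i=(f(X_i)-f(X_i'))/n$ and $\sum_ia_i^2\le\frac2n(P_n+P_n')f^2$. By Hoeffding's inequality, $|\sum_i\xi_ia_i|$ exceeds $(2y\sum_ia_i^2)^{1/2}$ with probability at most $2e^{-y}$. Take $y=C\log n$ and a union bound over the net. Passing from the net to $\mathcal F$ costs $C/n\le C\lambda$, which proves the claim.

Let $\mathcal B$ be the set of first samples for which \eqref{eq:ghost} fails with conditional probability at most $\frac14$. By Markov's inequality, $\mathcal B$ has probability at least $1-n^{-2}$. Fix a sample in $\mathcal B$ and any $f\in\mathcal F$. By the inequalities of Chebyshev and Markov, each of the bounds
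\[
|(P_n'-P)f|\le2\sqrt{Pf^2/n},\qquad P_n'f^2\le4Pf^2
\]
fails with probability at most $\frac14$. Some second sample thus satisfies both of them and \eqref{eq:ghost}. Therefore, on $\mathcal B$,
\begin{equation}\label{eq:relative}
|(P_n-P)f|\le C\sqrt{\lambda(P_n+P)f^2}+C\lambda\qquad\text{for all }f\in\mathcal F.
\end{equation}

\paragraph{3. The three bounds.}
Since $Pg(\cdot,\theta^*)=\nabla R(\theta^*)=0$, the bound on $G(\theta^*)$ follows from \eqref{eq:relative}. Now let $f=f_{\theta,\theta'}$. Applying \eqref{eq:relative} to $f^2$ and using $f^4\le4L^2f^2$,
\[
P_nf^2\le Pf^2+\tfrac12(P_n+P)f^2+C\lambda .
\]
Hence $P_nf^2\le3Pf^2+C\lambda\le C\sigma^2$. Applying \eqref{eq:relative} to $f$ now gives $|(P_n-P)f|\le C\sqrt\lambda\,\sigma$. Substituting $r=(t+\lambda)f$ finishes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:geom}}

Choose $\delta>0$ so that $B(\theta^*,6\delta)$ lies in $\Theta$ and the Hessian bound of A.1 holds on it. By B.2(1), $Pr=R(\theta)-R(\theta')-\nabla R(\theta')\cdot u$. For $\theta'\in B(\theta^*,\delta)$ and $\theta\in\Theta$,
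\begin{equation}\label{eq:taylor}
|Pr-\tfrac12u^\top Hu|\le Ct^2(t+\|\theta'-\theta^*\|).
\end{equation}
This is Taylor's theorem when $t\le\delta$, and it holds for $t>\delta$ because the left side is bounded. So there is a $t_0\in(0,\delta]$ such that $Pr\ge at^2/4$ whenever $t$ and $\|\theta'-\theta^*\|$ are both at most $t_0$. Let $U=B(\theta^*,\delta_0)$ with $\delta_0\le t_0/2$. If $\theta'\in U$ and $t>t_0$, then quadratic growth and $\|\nabla R(\theta')\|\le C\delta_0$ give
\[
Pr\ge b\|\theta-\theta^*\|^2-C\delta_0\ge bt^2/4-C\delta_0\ge bt^2/8
\]
once $\delta_0$ is small enough. Thus $ct^2\le Pr\le Ct^2$ for all $\theta'\in U$ and $\theta\in\Theta$.

\paragraph{Parts (a) and (b).}
Lemma~\ref{lem:conc} and \eqref{eq:scales} give $\alpha|(P_n-P)r|\le C\omega(s+s^2)$. With \eqref{eq:taylor}, this is (b). It also gives
\[
c\big(\tfrac12s^2-\omega^2\big)-C\omega(s+s^2)\le\alpha P_nr\le Cs^2+C\omega(s+s^2).
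\]
On the left, absorb $C\omega s^2$ using that $\omega$ is small, and use $C\omega s\le cs^2/8+C'\omega^2$. On the right, use $\omega\le\min(s,1)$. This proves (a). As $\omega\le s$, we also get $\alpha|P_nr|\le Cs^2$.

\paragraph{Part (c).}
Apply \eqref{eq:expand}, (a) and the bound on $G(\theta^*)$ to the pair $(\wh\theta,\theta^*)$:
\[
0\ge\alpha\big(R_n(\wh\theta)-R_n(\theta^*)\big)\ge c_0s^2-C\sqrt{\alpha\lambda}\,s-C\omega^2 .
\]
Since $\omega^2\le2\alpha\lambda$, we get $s\le C\sqrt{\alpha\lambda}$. Hence $\|\wh\theta-\theta^*\|\le C\sqrt\lambda$, and $\wh\theta\in U$ for large $\alpha$.

Now let $\theta'\in U$ with $G=G(\theta')\ne0$. Put $h=2\|\theta'-\wh\theta\|+\omega/\sqrt\alpha$ and $\theta=\theta'-hG/\|G\|$. For large $\alpha$ we have $h\le5\delta$, so $\theta\in\Theta$. Both pairs $(\theta,\theta')$ and $(\wh\theta,\theta')$ have $s\le2\sqrt\alpha\,h$. By \eqref{eq:expand} and the minimality of $\wh\theta$,
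\[
0\le R_n(\theta)-R_n(\wh\theta)=G\cdot(\theta-\wh\theta)+P_nr_{\theta,\theta'}-P_nr_{\wh\theta,\theta'}\le-\tfrac12h\|G\|+Ch^2 .
\]
Therefore $\|G\|\le Ch$. \qed

\subsection{Proof of Lemma~\ref{lem:jensen}}

For the lower bound, $-Y=(\mu-Y)-\mu\le(Y-\mu)^2/(4z)+z-\mu$. Hence $\E Y_-\le V/(4z)+(z-\mu)_+$. Jensen's inequality gives $\E e^{-Y_+}\ge e^{-\E Y_+}=e^{-\mu-\E Y_-}$, as required.

For the upper bound, let $\phi(y)=\rho^{-2}e^{-\rho y}-e^{-y_+}$. Its second derivative is $e^{-\rho y}>0$ for $y<0$ and $e^{-\rho y}-e^{-y}\ge0$ for $y>0$. Its first derivative jumps upward by $1$ at $y=0$. So $\phi$ is convex, and $\E\phi(Y)\ge\phi(\mu)$ reads
\[
\E e^{-Y_+}\le e^{-\mu_+}+\rho^{-2}e^{-\rho\mu}\big(\E e^{-\rho(Y-\mu)}-1\big).
\]
We have $\rho|Y_j-\E Y_j|\le1$, and $e^x\le1+x+x^2$ for $|x|\le1$. By independence,
\[
\E e^{-\rho(Y-\mu)}\le\prod_j\big(1+\rho^2\operatorname{Var}Y_j\big)\le e^{\rho^2V}\le1+\rho^2Ve^{\rho^2V}.
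\]
Since $e^{-\mu_+}\le e^{-\mu}$, the lemma follows. \qed

\end{document}
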